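\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathbf W}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\title[Prescribed common nodal curves]{Prescribed common nodal curves on every surface and nongeodesic nodal circles of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every two-sided analytic simple closed curve on a closed analytic surface becomes a regular nodal component of infinitely many Laplace eigenfunctions after a smooth, $C^0$-small change of the metric. The change leaves a neighborhood of the curve untouched. This removes the restrictions on the surface, the homotopy class and the local geometry in the recent nongeodesic example of Wu and Xiao.

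We also give two results for metrics that are real analytic everywhere. On the torus, the proportion of all eigenfunctions vanishing on a curve with nowhere zero geodesic curvature can be arbitrarily close to one half, which is optimal for separating curves. On the sphere, any parallel is a nodal component of infinitely many eigenfunctions for some analytic metric arbitrarily close to the round one.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Which curves can be shared by the nodal sets of infinitely many Laplace eigenfunctions? The mirror of an isometric reflection is the classical example. On a flat two-torus, Bourgain and Rudnick showed that only segments of closed geodesics occur \cite[Theorem 1.1]{BR11}. Answering a question of Toth and Zelditch \cite{TZ21}, Wu and Xiao recently constructed an analytic torus without Killing fields on which a nongeodesic circle is shared \cite[Theorem 1.1]{WX26}.

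Their example rests on separation of variables. The surface is a Liouville torus, the curve is a particular noncontractible phase front, and the construction supplies about $\sqrt\lambda$ of the roughly $\lambda$ eigenfunctions with eigenvalue below $\lambda$. We show that none of these features is necessary.

\subsection{A prescribed curve on an arbitrary surface}
All surfaces are closed and connected, and need not be orientable. Call a simple closed curve $\Gamma$ a \emph{persistent component} for a metric $g$ if there are real eigenfunctions $u_j$ of $-\Delta_g$, with eigenvalues tending to infinity, such that $u_j=0$ and $du_j\ne0$ at every point of $\Gamma$. Then $\Gamma$ is a regular connected component of every nodal set $\{u_j=0\}$.

\begin{theorem}[A prescribed common nodal curve]\label{thm:main}
Let $(M,\bar g)$ be a smooth Riemannian surface and let $\Gamma\subset M$ be a smooth two-sided simple closed curve. Assume that $\bar g$ is real analytic near $\Gamma$ in Fermi coordinates, as is the case when $\bar g$ and $\Gamma$ are real analytic. For every $\varepsilon>0$ there is a smooth metric $g$ on $M$ such that
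\begin{enumerate}
\item $g=\bar g$ on a neighborhood of $\Gamma$, and at all points at distance at least $\varepsilon$ from $\Gamma$;
\item $(1-\varepsilon)\bar g\le g\le(1+\varepsilon)\bar g$;
\item $\Gamma$ is a persistent component for $g$.
\end{enumerate}
\end{theorem}

For analytic $\bar g$ the hypotheses on $\Gamma$ are also necessary. Indeed, under (1) the eigenfunctions are analytic near $\Gamma$, so (3) forces $\Gamma$ to be analytic and two-sided. The theorem applies, for instance, to a small ellipse in a flat torus and to a small circle in a hyperbolic surface. For smooth data it has the following consequence.

\begin{corollary}[Density and prescribed curvature]\label{cor:dense}
Let $\Gamma$ be a smooth two-sided simple closed curve in a smooth Riemannian surface $(M,\bar g)$, and let $h$ be a real analytic function of arclength on $\Gamma$. Then $\bar g$ is a $C^0$ limit of smooth metrics for which $\Gamma$ has the same arclength, has geodesic curvature $h$, and is a persistent component.
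\end{corollary}

The metric in Theorem~\ref{thm:main} is built one eigenfunction at a time. We place a shallow well on each side of $\Gamma$. The wells trap a wave of high frequency, which is exponentially small on the rest of the surface and hence insensitive to its geometry. Two exponentially small perturbations on each side then convert the inner tail of this wave into an exact solution vanishing on $\Gamma$. The main difficulty is to keep all the earlier eigenfunctions exact, since each of them imposes infinitely many conditions. We do this by means of an observability estimate for sums of products of Helmholtz solutions.

\subsection{Analytic metrics and the proportion of vanishing eigenfunctions}
Let $E_\mu=\ker(\Delta_g+\mu)$, and put
\[
 N(\lambda)=\sum_{\mu\le\lambda}\dim E_\mu,\qquad
 N_\Gamma(\lambda)=\sum_{\mu\le\lambda}\dim\{u\in E_\mu:u|_\Gamma=0\}.
\]
For the mirror of a reflection, the odd eigenfunctions make up half of the spectrum. A nongeodesic curve can come arbitrarily close to this proportion.

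\begin{theorem}[Almost half of the spectrum]\label{thm:density}
Let $p\ge4$ be even and $0<\varepsilon<1$. On $(\R/2\pi\mathbb Z)^2$ consider the analytic metric
\begin{equation}\label{eq:torus}
 g=(2+\varepsilon\cos x+\varepsilon\cos py)(dx^2+dy^2),
\end{equation}
which has no nonzero Killing field. If $\sin py_0\ne0$, the circles $\{y=y_0\}$ and $\{y=y_0+\pi\}$ are persistent components with nowhere vanishing geodesic curvature. Their union $\Gamma$ disconnects the torus and satisfies
\begin{equation}\label{eq:lower}
 \liminf_{\lambda\to\infty}\frac{N_\Gamma(\lambda)}{N(\lambda)}\ge\frac12-\frac1p.
\end{equation}
Conversely, if a finite disjoint union $\Gamma$ of smooth simple closed curves disconnects a smooth Riemannian surface, then $\limsup N_\Gamma(\lambda)/N(\lambda)\le1/2$.
\end{theorem}

Wu and Xiao exclude contractible curves for joint eigenfunctions in a rotating window of a Liouville torus \cite[\S6]{WX26}. Such curves do occur for analytic metrics of positive curvature.

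\begin{theorem}[A persistent parallel]\label{thm:sphere}
Let $\Gamma\subset S^2$ be a parallel other than the equator. There are real analytic metrics of revolution, arbitrarily $C^\infty$-close to the round metric, for which $\Gamma$ is a persistent component with nonzero geodesic curvature. The eigenfunctions can be taken to be zonal.
\end{theorem}

The metric in Theorem~\ref{thm:main} is only $C^\infty$ in two thin annuli, and its distinguished eigenfunctions are very sparse. We do not decide whether a nongeodesic curve can persist for a globally analytic metric on a surface of negative Euler characteristic. Nor do we prove the upper bound $1/2$ for nonseparating curves.

\subsection{Related results and organization}
Enciso and Peralta-Salas \cite{EPS15}, and these authors with Steinerberger \cite{EPSS}, prescribe a nodal set for a single eigenfunction. Buhovsky, Logunov and Sodin \cite{BLS20} construct one smooth metric with an infinite sequence of unusual eigenfunctions, in a problem about critical points. Our gluing step follows the scheme of Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN15}, who use independence of products of solutions and a fixed point argument to make a refractive index invisible to finitely many measurements. Here the full Cauchy data must be matched, with bounds as one frequency tends to infinity. We obtain these bounds by a compactness--uniqueness argument of the kind familiar in control theory \cite{BLR92}.

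Toth and Zelditch \cite{TZ21} proved that only a sequence of density zero can vanish on a microlocally asymmetric hypersurface whose flowout has full measure. They asked for a description of the hypersurfaces on which a sequence of positive density can be superexponentially small. Theorem~\ref{thm:density} shows that these need not be geodesic. Its proof uses the nonreal Floquet multipliers of \cite[\S7.1]{WX26}; the new observation is that they apply to all separated modes at once. For the round sphere, Kadets and Mangoubi \cite{KM26} showed that only finitely many zonal harmonics vanish on a nonequatorial parallel, and a preprint of Deng \cite{Den26} gives at most one. By Theorem~\ref{thm:sphere}, this finiteness is unstable under analytic perturbations.

Section~\ref{sec:cauchy} constructs the local solutions vanishing on $\Gamma$. Sections~\ref{sec:obs} and \ref{sec:glue} contain the observability estimate and the gluing lemma. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main}. Sections~\ref{sec:floquet} and \ref{sec:sphere} are independent of the others and prove Theorems~\ref{thm:density} and \ref{thm:sphere}.

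\section{Cauchy waves in a model collar}\label{sec:cauchy}

Write $\T=\R/2\pi\mathbb Z$, $\jp n=1+|n|$ and $\Delta=\partial_x^2+\partial_y^2$. For $f=\sum f_ne^{inx}$ and $t\ge0$, set
\[
 \norm f_t^2=\sum_n\jp n^2e^{2t|n|}|f_n|^2 .
\]
As for $H^1(\T)$, one has $\norm{fh}_t\le C\norm f_t\norm h_t$ with an absolute constant.

After scaling $\bar g$, we may assume that $\Gamma$ has length $2\pi$. In Fermi coordinates,
\[
 \bar g=dy^2+\bar J(x,y)^2dx^2,\qquad x\in\T,\qquad\bar J(x,0)=1 .
\]
Fix $0<T\le1$ such that $\bar J$ is holomorphic near $\{|\Impart x|\le4T,\ y=0\}$. Let $\psi:\R\to[0,1]$ be smooth, equal to one near $0$ and outside $(-10,10)$, and equal to zero on $[-9,-1]\cup[1,9]$. For small $a\le T/100$, put
\begin{equation}\label{eq:model}
 J=1+\psi(y/a)(\bar J-1),\qquad g_0=dy^2+J^2dx^2 .
\end{equation}
This defines a metric on $M$. It equals $\bar g$ near $\Gamma$ and outside $\{|y|<10a\}$, differs from $\bar g$ by $O(a)$ in $C^0$, and equals $dx^2+dy^2$ for $a\le|y|\le9a$.

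\begin{lemma}[Solutions vanishing on the curve]\label{lem:cauchy}
Fix $a$ sufficiently small. For every $k\ge1$ there is a real solution $w_k$ of $(\Delta_{g_0}+k^2)w_k=0$ on $\{|y|\le9a\}$ with $w_k=0$ and $\partial_yw_k=k$ on $\Gamma$, such that
\begin{equation}\label{eq:wk}
 \norm{w_k(\cdot,y)-\sin ky}_T\le C/k,\qquad
 \norm{\partial_yw_k(\cdot,y)}_T\le Ck,\qquad a\le|y|\le9a .
\end{equation}
\end{lemma}

\begin{proof}
We use the Cauchy--Kovalevskaya argument with a shrinking strip, keeping track of $k$. Let $|f|_t=\sum e^{t|n|}|f_n|$. The substitution $w_k=J^{-1/2}v$ gives
\[
 v_{yy}+k^2v+Pv=0,\qquad Pv=\partial_x^2(b_2v)+\partial_x(b_1v)+b_0v,\qquad b_2=J^{-2}.
\]
For small $a$ the coefficients are bounded and holomorphic in $|\Impart x|<4T$, and $|b_2|_{3T}\le2$. Write $v=\sin ky+r$, where $r$ has zero Cauchy data. With $\omega_n^2=k^2+n^2$, the equation becomes
\[
 r_n''+\omega_n^2r_n=f_n:=n^2r_n-(Pr)_n-(P1)_n\sin ky .
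\]
The quantity $e_n=(|r_n|^2+\omega_n^{-2}|r_n'|^2)^{1/2}$ satisfies $|e_n'|\le|f_n|/\omega_n$. Since $\omega_n\ge\max(k,|n|)$, we have for $0\le t\le3T$
\[
 \sum_ne^{t|n|}\frac{|f_n|}{\omega_n}
 \le3\sum_n|n|e^{t|n|}e_n+C\sum_ne^{t|n|}e_n+\frac Ck .
\]
Hence $\mathcal E(y)=\sum_ne^{(3T-3|y|)|n|}e_n(y)$ satisfies $\pm\mathcal E'\le C\mathcal E+C/k$ for $\pm y>0$. Thus $\mathcal E\le C/k$ on $|y|\le9a$, where $3T-3|y|\ge2T$.

Apply this calculation to the finite systems obtained by retaining the modes $|n|\le n_1$. The bound is independent of $n_1$, and the Arzel\`a--Ascoli theorem gives a real solution of the full system with the same bound. It is smooth by ellipticity. Since $J=1$ for $a\le|y|\le9a$, it satisfies \eqref{eq:wk}.
\end{proof}

On $[a,9a]$, the $n$th Fourier coefficient of $w_k$ solves $f''=(n^2-k^2)f$. For large $|n|$ it is a sum of two real exponentials, each controlled by the values at the endpoints. Its entire continuation therefore satisfies
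\begin{equation}\label{eq:complex}
 |w_{k,n}(y)|\le C_ke^{-T|n|},\qquad a\le\Repart y\le9a,\quad|\Impart y|\le1 .
\end{equation}

\section{An observability estimate for products of solutions}\label{sec:obs}

We work on the side $y>0$. Everything applies equally to the other side, with $w_k(x,y)$ replaced by $-w_k(x,-y)$.

A \emph{slab} is a set $S=\T\times[y_0-\ell,y_0+\ell]$, with $\ell>0$, contained in the reference slab $S_0=\T\times[4a,6a]$. On $S$ we write
\[
 s=y-y_0,\qquad t(s)=\ell+|s|,\qquad I_+=(0,\ell),\quad I_-=(-\ell,0).
\]
Constants $C$, and the meaning of ``large $k$'', may depend on the slab and on any fixed list of frequencies. The letter $C_0$ always denotes an \emph{absolute} constant. In particular, fixed powers of $k$ can be absorbed in $Ce^{C_0\ell k}$.

Let $X$ be the Hilbert space with norm $\norm F_X^2=\int_{-\ell}^\ell\norm{F(\cdot,s)}_{t(s)}^2ds$. Under the pairing $\jp{F,W}=\sum_n\int F_{-n}W_n\,ds$, its dual $X^*$ consists of the formal series $W=\sum W_n(s)e^{inx}$ with
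\[
 \norm W_*^2=\sum_n\|\widetilde W_n\|_{L^2(-\ell,\ell)}^2<\infty,
 \qquad\widetilde W_n=\jp n^{-1}e^{-t(s)|n|}W_n .
\]
These series need not converge. Multiplication by a function $U$ is defined by convolution of coefficients, so that
\begin{equation}\label{eq:mult}
 \widetilde{(UW)}_n=\sum_lU_l\,\frac{\jp{n-l}}{\jp n}\,e^{t(s)(|n-l|-|n|)}\,\widetilde W_{n-l}.
\end{equation}
The factor following $U_l$ is at most $\jp le^{2\ell|l|}$. Thus multiplication by $U$ has norm at most $C\sup_s\norm{U(\cdot,s)}_{3\ell}$ on $X^*$. The same holds if a fixed power of $\jp n$ is inserted in the norm.

For $k\ge1$, let $\K_k\subset X^*$ be the closed subspace of formal Helmholtz solutions, defined by $W_n''=(n^2-k^2)W_n$ for all $n$. Then
\begin{equation}\label{eq:bernstein}
 \|\jp{D_x}^{-1}\partial_sW\|_*\le Ck\norm W_*,\qquad W\in\K_k .
\end{equation}
To see this, divide $[-\ell,\ell]$ into intervals of length comparable to $\ell/(k+|n|)$. On each of them the weight is comparable to a constant, and the equation gives $\norm{W_n'}_{L^2}\le C(k+|n|)\norm{W_n}_{L^2}$.

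\subsection{A single wave}

\begin{lemma}\label{lem:single}
For all large $k$ and all $Z\in\K_k$, the following estimates hold.
\begin{enumerate}
\item For $\theta\in\R$ and $c\in\C$,
\[
 \norm Z_*+|c|\le C\norm{\sin(ks+\theta)Z+c}_* .
\]
\item For integers $k\le m\le2k$ and for $0\le\kappa\le k$,
\[
 \norm Z_*\le Ce^{C_0\ell k}\norm{e^{\kappa s}\cos(mx)Z}_* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue mode by mode. For $n=0$, write $Z_0=c_+e^{iks}+c_-e^{-iks}$ and use that $1$, $e^{2iks}$, $e^{-2iks}$ are asymptotically orthogonal on $(-\ell,\ell)$.

For $0<|n|\le2k$, divide $[-\ell,\ell]$ into intervals of length between $1/k$ and $2/k$. On each of them the weight is comparable to a constant. After rescaling, the equation is $f''=\nu f$ with $-1\le\nu\le3$. The inequality $\int|f|^2\le C\int\sin^2(\cdot+\theta')|f|^2$ then follows from compactness in $\nu$, $\theta'$, the length and the normalized Cauchy data.

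For $|n|>2k$, write $Z_n=c_+e^{\mu s}+c_-e^{-\mu s}$, where $\mu\ge k$ and $0\le|n|-\mu\le k$. By symmetry we may assume $|c_+|\ge|c_-|$. Then $|Z_n|\le2|c_+|e^{\mu|s|}$ everywhere, and $|Z_n|\ge\frac12|c_+|e^{\mu s}$ for $s\ge1/k$. The function $e^{(\mu-|n|)s}$ varies by a bounded factor on intervals of length $2/k$, which gives the estimate.

(2) Let $V=e^{\kappa s}\cos(mx)Z$. For $l\ge0$ put $n=l+m$ and
\[
 H=Z_l+Z_{l+2m}=2e^{-\kappa s}V_n .
\]
The equations for the two modes give
\[
 H''-\bigl((l+2m)^2-k^2\bigr)H=-4mnZ_l .
\]
Test this against $e^{-l|s|}b$ with $b\in C_c^\infty(I_\pm)$. The operator on the left sends this test function to $e^{-l|s|}(b''\mp2lb'+(k^2-4mn)b)$. Since $l$ and $k^2$ are at most $mn$,
\begin{equation}\label{eq:test}
 \Bigl|\int be^{-l|s|}Z_l\,ds\Bigr|\le C\norm b_{H^2}\|e^{-l|s|}H\|_{L^2}.
\end{equation}
Fix $0\le\chi\in C_c^\infty(\ell/2,\ell)$ with integral one.

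If $l>2k$, write $Z_l=c_+e^{\mu s}+c_-e^{-\mu s}$ and take $b=e^{(l-\mu)|s|}\chi(\pm s)$. Then $\norm b_{H^2}\le Ck^2e^{\ell k}$, and the integral in \eqref{eq:test} is $c_\pm+O(e^{-k\ell})c_\mp$. This bounds $|c_+|+|c_-|$.

If $l\le2k$, take $b=e^{ls}\chi\overline{Z_l}$. Since $|l^2-k^2|\le3k^2$, the equation and Gronwall's inequality give
\[
 \norm b_{H^2}\le Ce^{C_0\ell k}\norm{Z_l}_{L^2},\qquad
 \norm{Z_l}_{L^2}^2\le Ce^{C_0\ell k}\int\chi|Z_l|^2ds .
\]

In both cases $\|e^{-l|s|}Z_l\|_{L^2}\le Ce^{C_0\ell k}\|e^{-l|s|}H\|_{L^2}$. The weights of the modes $l$ and $n$ differ by a factor of at most $\jp me^{2\ell m}$. Hence $\|\widetilde Z_l\|_{L^2}\le Ce^{C_0\ell k}\|\widetilde V_{l+m}\|_{L^2}$. For $l<0$ use $n=l-m$ instead, and sum the squares.
\end{proof}

\subsection{Admissible lists of frequencies}

Given $1\le k_1<\dots<k_N$, put $U_j=w_{k_j}$ and $\K=\prod_j\K_{k_j}$. For $\W=(W_1,\dots,W_N)\in\K$, write
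\[
 \norm\W_*^2=\sum_j\norm{W_j}_*^2,\qquad G(\W)=\sum_jU_jW_j .
\]
The list is \emph{admissible} if the following two conditions hold on both sides of $\Gamma$.
\begin{enumerate}
\item[(A1)] For each $z$ with $|\Impart z|\le10a$ and each sign, the $N$ functions $y\mapsto U_j(z\pm iy,y)$ are linearly independent on $(a,9a)$.
\item[(A2)] On the reference slab $S_0$, one has $\norm\W_*\le C\norm{G(\W)+c}_*$ for all $\W\in\K$ and $c\in\C$.
\end{enumerate}
The empty list is admissible. By \eqref{eq:complex} the functions in (A1) are analytic, so they are independent on every subinterval. Fix an admissible list for the rest of this section.

On any slab, and for $|n|$ larger than some $n_0$, we can write
\begin{equation}\label{eq:alpha}
 W_{j,n}=\jp ne^{\ell|n|}\bigl(\alpha_{j,n}^+e^{\mu s}+\alpha_{j,n}^-e^{-\mu s}\bigr),
 \qquad\mu=(n^2-k_j^2)^{1/2}.
\end{equation}
Since $0\le|n|-\mu\le C/|n|$,
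\begin{equation}\label{eq:alpha-error}
 \|\widetilde W_{j,n}-\alpha_{j,n}^\pm\|_{L^2(I_\pm)}
 \le C|n|^{-1/2}\bigl(|\alpha_{j,n}^+|+|\alpha_{j,n}^-|\bigr).
\end{equation}
In particular, $\|\widetilde W_{j,n}\|_{L^2}$ is comparable to $|\alpha_{j,n}^+|+|\alpha_{j,n}^-|$ if $n_0$ is large. This is the reason for the choice of $t(s)$: each of the two exponentials is visible on an entire half of the slab.

\begin{lemma}[Uniqueness on every slab]\label{lem:unique}
There is $\eta_0\in(0,1/4)$, depending on the list but not on the slab, with the following property. If $0<\eta<\eta_0$, $\W\in\K$, and the modes of $G=G(\W)$ satisfy
\begin{equation}\label{eq:limit}
 G_0'=0,\qquad\eta^2G_n''=n^2G_n\quad(n\ne0),
\end{equation}
then $\W=0$. In particular, $\W=0$ if $G$ is constant.
\end{lemma}

\begin{proof}
Continue each $W_{j,n}$ as an entire function of $y$. The inclusion $S\subset S_0$ gives $\ell+|y-y_0|\le a+|y-5a|$. By \eqref{eq:alpha}, $\W$ therefore belongs to the space $\K$ of the reference slab. By \eqref{eq:complex} and $T\ge100a$, the series defining $G_n$ converges uniformly in a complex neighborhood of $[4a,6a]$. Thus \eqref{eq:limit} holds on this whole interval. In the norms of $S_0$, condition (A2) now gives
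\[
 \norm\W_*\le C\norm{G-G_0}_*\le4C\eta^2\|\jp{D_x}^{-2}\partial_y^2G\|_*\le C'\eta^2\norm\W_* .
\]
The last step uses the Leibniz rule, \eqref{eq:bernstein} and the equations for $W_j$. The constant $C'$ depends only on the list and on $S_0$. Choose $\eta_0$ with $C'\eta_0^2<1$.
\end{proof}

Each mode $W_{j,n}$ lies in a fixed two-dimensional space. Weak convergence in $\K$ therefore implies $L^2$ convergence of each mode of $W_j$ and, by \eqref{eq:mult}, of each mode of $G(\W)$.

\begin{lemma}[Detection of high modes]\label{lem:high}
For every slab there is a finite set $\mathcal B\subset C_c^\infty(I_+)\cup C_c^\infty(I_-)$ such that, along any sequence $\W\rightharpoonup0$ in $\K$,
\[
 \norm\W_*^2\le C\sum_{b\in\mathcal B}\sum_{n\ne0}\Bigl|\int b\,\widetilde G_n\,ds\Bigr|^2+o(1),
 \qquad G=G(\W).
\]
\end{lemma}

\begin{proof}
Fix a half $I_\pm$ and a sign $\iota\in\{1,-1\}$, and put $A_j(x)=\sum_{\iota n>n_0}\alpha_{j,n}^\pm e^{inx}$. For fixed $l$, the factor following $U_l$ in \eqref{eq:mult} tends uniformly to $e^{-\iota t(s)l}$ as $\iota n\to+\infty$. The sum over $l$ converges in operator norm, and any finite set of modes of $\W$ contributes $o(1)$. Together with \eqref{eq:alpha-error}, this gives
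\begin{equation}\label{eq:symbol}
 \sum_{\iota n>0}\widetilde G_n(s)e^{inx}
 =\sum_jU_j\bigl(x+i\iota t(s),y_0+s\bigr)A_j(x)+o(1)
 \quad\text{in }L^2(\T\times I_\pm).
\end{equation}
On $I_\pm$ the function $t$ is affine with slope $\pm1$. By (A1), for each $x\in\T$ the coefficients of the $A_j(x)$ are linearly independent functions of $s\in I_\pm$. Compactness of $\T$ yields finitely many $b\in C_c^\infty(I_\pm)$ such that
\[
 |\zeta|^2\le C\sum_b\Bigl|\sum_j\zeta_j\int b(s)\,U_j\bigl(x+i\iota t(s),y_0+s\bigr)\,ds\Bigr|^2,
 \qquad x\in\T,\quad\zeta\in\C^N .
\]
Take $\zeta_j=A_j(x)$, integrate in $x$, and use \eqref{eq:symbol} and Parseval's identity. Adding the four choices of half and sign bounds $\sum|\alpha_{j,n}^\pm|^2$, and hence $\norm\W_*^2$ up to $o(1)$.
\end{proof}

\subsection{Adding a wave of high frequency}

\begin{proposition}[Observability]\label{prop:obs}
Fix an admissible list, a slab, and $0<\eta<\eta_0$. The following estimates hold for all $\W\in\K$, $Z\in\K_k$ and $c\in\C$, with $C$ independent of $k$.
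\begin{enumerate}
\item For all large $k$,
\[
 \norm Z_*+\norm\W_*\le C\norm{w_kZ+G(\W)+c}_* .
\]
In particular, $\norm\W_*\le C\norm{G(\W)}_*$.
\item For all large integers $m$, if $|\kappa-\eta m|\le1$ and $k=(m^2-\kappa^2)^{1/2}$, then
\[
 \norm Z_*+\norm\W_*\le Ce^{C_0\ell k}\norm{e^{\kappa s}\cos(mx)Z+G(\W)}_* .
\]
\end{enumerate}
Moreover, the list $k_1,\dots,k_N,k$ is admissible for all large $k$.
\end{proposition}

\begin{proof}
In the first case put $V=\sin(ky)Z$. In the second put $V=e^{\kappa s}\cos(mx)Z$ and $c=0$. We claim that, in both cases and for large $k$,
\begin{equation}\label{eq:claim}
 \norm\W_*\le C\norm F_*,\qquad F=V+G(\W)+c .
\end{equation}
Otherwise there is a sequence with $k\to\infty$, $\norm\W_*=1$ and $\norm F_*\to0$. We may assume that $\W\rightharpoonup\W^\infty$. Write $G=G(\W)$ and $G^\infty=G(\W^\infty)$.

\emph{The weak limit vanishes.}
In the first case, $Z$ and $c$ are bounded by Lemma~\ref{lem:single}, and we may assume that $c$ converges. Then every $V_n$ converges in $L^2$. For fixed $n$ we have
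\[
 Z_n=c_+e^{iky}+c_-e^{-iky}+O(1/k)
\]
with bounded $c_\pm$. Since $V_n$ converges strongly, its integrals against $e^{\mp2iky}$ tend to zero. This forces $c_\pm\to0$, so $V_n\to0$ and $G^\infty$ is constant.

In the second case, $V$ is the sum of the two series $\frac12e^{\kappa s\pm imx}Z$. These are annihilated, mode by mode, by $\Delta\mp2im\partial_x-2\kappa\partial_s$, respectively. The product of the two operators thus annihilates $V$. After division by $4m^2$, its coefficients converge to those of $\partial_x^2+\eta^2\partial_s^2$. In addition $V_0''=2\kappa V_0'$, with $\kappa\to\infty$. Since $V_n\to-G_n^\infty$, passage to the limit in distributions shows that $G^\infty$ satisfies \eqref{eq:limit}.

In both cases Lemma~\ref{lem:unique} gives $\W^\infty=0$.

\emph{The high modes vanish.}
For $n\ne0$ we have $p_+(\partial_s)p_-(\partial_s)V_n=0$, where, in the two cases,
\[
 p_\pm(z)=z^2-n^2\mp2ikz,\qquad\text{or}\qquad p_\pm(z)=z^2-n^2\pm2mn-2\kappa z .
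\]
On each half of the slab, $V_n$ is a constant multiple of $e^{\nu s}\widetilde V_n$, with $\nu=|n|$ or $\nu=-|n|$. In the second case $\kappa\le m/2$ and $k\le m\le2k$. Thus in both cases
\[
 |p_\pm(\nu)|\ge k|n|,\qquad|p_\pm'(\nu)|\le2|n|+2k .
\]
It follows that $p_\pm(\nu+\partial_s)/p_\pm(\nu)$ is the identity plus a differential operator with constant coefficients of size $O(k^{-1}+|n|^{-1})$. The product of these two operators annihilates $\widetilde V_n$. Integration by parts gives, for $b\in\mathcal B$,
\[
 \Bigl|\int b\,\widetilde V_n\,ds\Bigr|\le C\bigl(k^{-1}+|n|^{-1}\bigr)\|\widetilde V_n\|_{L^2}.
\]
Substitute $V_n=F_n-G_n$. The sequence $G$ is bounded in $X^*$, each of its modes tends to zero, and $\norm F_*\to0$. Hence $\sum_{n\ne0}|\int b\,\widetilde G_n\,ds|^2\to0$. Lemma~\ref{lem:high} now contradicts $\norm\W_*=1$. This proves \eqref{eq:claim}.

\emph{Conclusion.}
By \eqref{eq:claim} we also have $\norm{V+c}_*\le C\norm F_*$, and Lemma~\ref{lem:single} bounds $Z$. This proves (2), and (1) with $\sin ky$ in place of $w_k$. By \eqref{eq:wk}, replacing $\sin ky$ by $w_k$ causes an error $O(k^{-1})\norm Z_*$, which is absorbed.

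Estimate (1) on $S_0$ is condition (A2) for the enlarged list. Finally, $w_k(z\pm iy,y)=\sin ky+O(1/k)$ uniformly in $z$, and $\sin ky$ tends weakly to zero in $L^2(a,9a)$ with norm bounded below. The span of the $N$ functions in (A1) depends continuously on $z$, which ranges over a compact set modulo $2\pi$. For large $k$ the new function lies in none of these spans, so (A1) holds as well.
\end{proof}

\section{Simultaneous gluing across a slab}\label{sec:glue}

Observability allows one conformal factor to join several pairs of solutions at once. Recall that the eigenvalue equation for the metric $(1+\sigma)(dx^2+dy^2)$ is $\Delta u+k^2(1+\sigma)u=0$. On a slab $S$, put
\[
 [U]=\sup_{|s|\le\ell}\bigl(\norm{U(\cdot,s)}_{3\ell}+\norm{\partial_sU(\cdot,s)}_{3\ell}\bigr).
\]

\begin{lemma}[Gluing]\label{lem:glue}
For $j$ in a finite set, let $U_j,U_j^-,U_j^+$ be real solutions of $(\Delta+k_j^2)U=0$ near $S$. Suppose that $1\le k_j\le K$, $[U_j]\le K$, $[U_j^\pm-U_j]\le\delta$, and
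\begin{equation}\label{eq:obs}
 \sum_j\norm{W_j}_*\le K\Bigl\|\sum_jU_jW_j\Bigr\|_*,\qquad W_j\in\K_{k_j}.
\end{equation}
If $K^5\delta\le c$, there are a real smooth function $\sigma$ supported in $S$ and real smooth functions $\widehat U_j$ near $S$ such that
\[
 \bigl(\Delta+k_j^2(1+\sigma)\bigr)\widehat U_j=0,\qquad
 \widehat U_j=U_j^\pm\quad\text{for }\pm s\ge\ell,
\]
and $\norm\sigma_{C^r}\le C_rK^{6r+7}\delta$ for every $r\ge0$. The constants $c,C_r>0$ depend only on $\ell$, $r$ and the number of indices.
\end{lemma}

\begin{proof}
We retain the notation $\K$, $\W$ and $G=G(\W)$ for the present family.

\emph{A right inverse with smooth values.}
Define $\mathcal A:X\to\K^*$ by $(\mathcal A\sigma)(\W)=\jp{\sigma,G(\W)}$. By \eqref{eq:obs} and Hilbert space duality, $\mathcal A$ has a linear right inverse $R_0$ of norm at most $CK$. Let $\varphi_h$ be a standard even mollifier supported in $(-h,h)$. For $0<h<\ell/2$, put $h_n=h\jp n^{-2}$ and
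\[
 (\Lambda\sigma)_n=\varphi_{h_n}*\bigl(\mathbf 1_{\{|s|\le\ell-h_n\}}\sigma_n\bigr).
\]
Since $|n|h_n\le1$, the operator $\Lambda$ is bounded on $X$ uniformly in $h$. Since $\norm{\sigma_n}_{L^2}\le e^{-\ell|n|}\norm\sigma_X$, the function $\Lambda\sigma$ is smooth on $\T\times\R$, is supported in $S$, and satisfies
\[
 \norm{\Lambda\sigma}_{C^r}\le C_rh^{-r-1}\norm\sigma_X .
\]
For the transpose $\Lambda'$ we have
\[
 \|e^{-|n||s|}(\Lambda'G-G)_n\|_{L^2}
 \le Ch_n^{1/2}\bigl(\jp n\|e^{-|n||s|}G_n\|_{L^2}+\|e^{-|n||s|}G_n'\|_{L^2}\bigr).
\]
This follows from the usual mollifier estimate in the interior, and from $H^1\subset L^\infty$ on the two end intervals of length $h_n$. Summing over $n$ and using \eqref{eq:bernstein}, we get $\norm{\mathcal A(\Lambda-1)}\le CK^2h^{1/2}$. Take $h$ to be a small constant times $K^{-6}$. Then $\norm{\mathcal A\Lambda R_0-1}\le1/2$, so
\[
 R=\Lambda R_0(\mathcal A\Lambda R_0)^{-1}
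\]
is a right inverse of $\mathcal A$. Its norm is at most $CK$ into $X$ and at most $C_rK^{6r+7}$ into $C^r$.

\emph{The linear problem.}
Given real $F_j\in X$, apply $R$ to the functional $\W\mapsto\sum_j\jp{F_j,W_j}$ and take the real part. This gives a real $\sigma$ such that $f=k_j^2(F_j-\sigma U_j)$ annihilates $\K_{k_j}$ for every $j$. Put $\mu^2=n^2-k_j^2$. Since $f_n$ annihilates both homogeneous solutions, the solution of $v_n''-\mu^2v_n=f_n$ that vanishes for $s\le-\ell$ also vanishes for $s\ge\ell$.

Integrate from the nearer end of the slab, using $|\sinh(\mu s)/\mu|\le|s|e^{|n||s|}$. For $s\ge0$ this gives
\[
 e^{t(s)|n|}|v_n(s)|\le\ell\int_s^\ell e^{t(s')|n|}|f_n(s')|\,ds',
\]
and similarly for $s\le0$. We obtain real functions $v_j$, supported in $S$ and depending linearly on $\mathbf F=(F_j)$, with
\begin{equation}\label{eq:linear}
 k_j^{-2}(\Delta+k_j^2)v_j+\sigma U_j=F_j,\qquad
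 \sup_s\norm{v_j(\cdot,s)}_{t(s)}\le CK^4\norm{\mathbf F}_X .
\end{equation}

\emph{The nonlinear problem.}
Let $\chi(s)$ be smooth, zero for $s\le-\ell/2$ and one for $s\ge\ell/2$. Put
\[
 \rho_j=(1-\chi)U_j^-+\chi U_j^+-U_j,\qquad\widehat U_j=U_j+\rho_j+v_j .
\]
By \eqref{eq:linear}, the required equations hold if
\[
 F_j=-k_j^{-2}(\Delta+k_j^2)\rho_j-\sigma(\mathbf F)\bigl(\rho_j+v_j(\mathbf F)\bigr).
\]
The first term is supported in $S$ and has $X$ norm at most $C\delta$. By the algebra property of $\norm\cdot_t$, the second term is the sum of a linear map of norm at most $CK\delta$ and a quadratic map of norm at most $CK^5$. If $K^5\delta$ is small, the right side is a contraction of a ball of radius $C'\delta$. Its fixed point gives $\sigma$ with the stated bounds. The functions $\widehat U_j$ are distributional solutions, hence smooth by elliptic regularity.
\end{proof}

\section{Construction of the common nodal curve}\label{sec:main}

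A \emph{configuration of order $N$} consists of an admissible list $k_1<\dots<k_N$, a number $b_N\in(5a,6a]$, and a smooth metric $g_N$ with the following properties. The metric equals $g_0$ outside $\{b_N\le|y|\le6a\}$. For each $j\le N$, it has a real eigenfunction with eigenvalue $k_j^2$ which equals $w_{k_j}$ on $\{|y|\le b_N\}$. The metric $g_0$ with $b_0=6a$ is a configuration of order zero.

\begin{proposition}[Adding one eigenfunction]\label{prop:step}
Given a configuration of order $N$ and $0<\varepsilon'<1/2$, there is a configuration of order $N+1$, with the same $k_1,\dots,k_N$, such that $b_{N+1}<b_N$ and $g_{N+1}=(1+f)g_N$. Here $f$ is smooth, is supported in $\{b_{N+1}<|y|<b_N\}$, and satisfies $\norm f_{C^N}\le\varepsilon'$.
\end{proposition}

\begin{proof}
Choose $d>0$ with $b_{N+1}:=b_N-30d>5a$, and put $\xi=|y|-b_N+24d$. The set $\{-6d\le\xi\le24d\}$ consists of two flat annuli, one on each side of $\Gamma$. Every operation below is performed in both annuli. The remaining parameters are chosen in the order $\tau_0,\eta,\ell,m$.

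\emph{A well that preserves the earlier eigenfunctions.}
Fix an even function $\beta\in C_c^\infty(-d,d)$ with $0\le\beta\le1$ and $\beta=1$ near zero. For $0\le\tau\le1$ and $j\le N$, solve
\[
 \bigl(\Delta+k_j^2(1+\tau\beta(\xi))\bigr)U_j^\tau=0,\qquad
 U_j^\tau=w_{k_j}\quad\text{for }\xi\le-d,
\]
mode by mode up to $\xi=24d$. By \eqref{eq:wk} and Gronwall's inequality, the $n$th mode of $U_j^\tau-w_{k_j}$ and its derivative are $O(\tau\jp ne^{(25d-T)|n|})$. Since $30d<a\le T/100$, it follows that $[U_j^\tau-w_{k_j}]=O(\tau)$ on the slab $\{|\xi-20d|\le d\}$.

Apply Lemma~\ref{lem:glue} on this slab, with $U_j^-=U_j^\tau$ and $U_j^+=U_j=w_{k_j}$. Hypothesis \eqref{eq:obs} holds by Proposition~\ref{prop:obs}(1), with $K$ independent of $\tau$. We obtain $\tau_0>0$ and, for $0\le\tau\le\tau_0$, functions $\sigma^\tau$ supported in $\{19d\le\xi\le21d\}$ such that
\[
 g^\tau=(1+\tau\beta+\sigma^\tau)g_N,\qquad
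 \norm{\tau\beta+\sigma^\tau}_{C^N}\le\varepsilon'/2 .
\]
The metric $g^\tau$ has eigenfunctions with eigenvalues $k_1^2,\dots,k_N^2$ which agree with those of $g_N$ outside $\{-d\le\xi\le21d\}$. If $N=0$, take $\sigma^\tau=0$. Now fix $\eta>0$ with $3\eta^2\le\tau_0$ and with $\eta<\eta_0$ on both sides of $\Gamma$.

\emph{The trapped wave.}
For a large integer $m$, put
\[
 \kappa_*=\eta m,\qquad k_*^2=m^2-\kappa_*^2,\qquad q=e^{-\kappa_*d}.
\]
The bottom of the spectrum of $-\partial_\xi^2-\gamma\beta$ on $\R$ is continuous in $\gamma$. It is at least $-\kappa_*^2$ for $\gamma=\kappa_*^2$, and at most $C-2\kappa_*^2$ for $\gamma=2\kappa_*^2$. Choose $\gamma$ between these two values so that it equals $-\kappa_*^2$, and set $\tau=\gamma/k_*^2\le3\eta^2$. The ground state $\phi_*$ is even and positive. We normalize it by $\phi_*=e^{-\kappa_*|\xi|}$ for $|\xi|\ge d$.

Let $\Omega$ be the complement in $M$ of the central collar $\{\xi\le-2d\}$. The metrics $g^\tau$ are uniformly equivalent, so the Dirichlet Laplacian of $(\Omega,g^\tau)$ has $O(m^2)$ eigenvalues below $m^2$. For large $m$ we can therefore choose $k>0$ such that
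\begin{equation}\label{eq:gap}
 |k^2-k_*^2|\le q^{10},\qquad
 \operatorname{dist}\bigl(k^2,\operatorname{spec}(-\Delta_{g^\tau}^{\mathrm{Dir}})\bigr)\ge q^{11}.
\end{equation}
Put $\kappa=(m^2-k^2)^{1/2}=\kappa_*+O(q^{10})$, and let $\phi$ solve
\[
 \phi''=(\kappa^2-k^2\tau\beta)\phi,\qquad\phi=e^{-\kappa\xi}\quad\text{for }\xi\ge d .
\]
The coefficient has absolute value at most $(\kappa_*+1)^2$. The coefficient and the Cauchy data at $\xi=d$ differ from those of $\phi_*$ by $O(q^{10})$. Gronwall's inequality over a length $3d$ gives $\phi-\phi_*=O(q^7)$ on $[-2d,d]$.

Let $\chi(\xi)$ be a fixed cutoff, equal to one for $\xi\le16d$ and to zero for $\xi\ge17d$. Define $\Phi=\chi\phi\cos mx$ in both annuli, and extend it by zero to the rest of $\Omega$. It solves the equation except where $\chi$ varies, so
\[
 \|(\Delta_{g^\tau}+k^2)\Phi\|_{L^2(\Omega)}\le Cmq^{16}=O(q^{15}).
\]
By \eqref{eq:gap}, the Dirichlet resolvent corrects $\Phi$ to an exact real solution in $\Omega$, with a correction of size $O(q^4)$ in $L^2$. Multiply this solution by $e^{3\kappa d/2}$ and call the result $u^{\mathrm{out}}$. Then
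\begin{equation}\label{eq:out}
 \|u^{\mathrm{out}}-B\|_{L^2(\{-2d<\xi<-d\})}=O(q^2),
 \qquad B=e^{\kappa(\xi+3d/2)}\cos mx .
\end{equation}

\emph{Conversion into the Cauchy wave.}
For $0<\ell\le d/50$, consider the slabs
\[
 S_1=\{|\xi+3d/2|\le\ell\},\qquad S_2=\{|\xi+7d/2|\le\ell\}.
\]
The difference $D=u^{\mathrm{out}}-B$ solves the flat Helmholtz equation for $-2d<\xi<-d$. Its modes satisfy on $S_1$
\[
 |D_n|+|D_n'|\le C\norm{D_n}_{L^2(-2d,-d)}\cdot
 \begin{cases}k^2,&|n|\le2k,\\ n^2e^{-|n|d/5},&|n|>2k.\end{cases}
\]
In the second case we used that $D_n$ is a sum of two real exponentials of rate at least $|n|/2$. Since $3\ell<d/5$, \eqref{eq:out} gives $[D]\le Ce^{C_0\ell k}q^2$ on $S_1$.

We apply Lemma~\ref{lem:glue} on each of $S_1$ and $S_2$, with indices $0,\dots,N$ and $k_0=k$. For $j\ge1$ we take $U_j=U_j^\pm=w_{k_j}$. For $j=0$ we take
\[
 \begin{array}{c|ccc}
  &U_0&U_0^-&U_0^+\\ \hline
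  S_1&B&B+qw_k&u^{\mathrm{out}}\\
  S_2&w_k&w_k&w_k+q^{-1}B .
 \end{array}
\]
Hypothesis \eqref{eq:obs} is Proposition~\ref{prop:obs}(2) on $S_1$, and Proposition~\ref{prop:obs}(1) on $S_2$. On both slabs $[w_k]\le Ck$. On $S_1$ we have $[B]\le Ce^{C_0\ell k}$, and on $S_2$ we have $[B]\le Ce^{C_0\ell k}q^2$. Thus both applications have
\[
 K\le Ce^{C_0\ell k},\qquad\delta\le Ce^{C_0\ell k}q\le Ce^{(C_0\ell-\eta d)k},
\]
where $C$ is independent of $m$ and $C_0$ is absolute. Fix $\ell$ so small that
\[
 (6N+8)C_0\ell<\eta d .
\]
Then $K^{6N+7}\delta\to0$ as $m\to\infty$. For large $m$ the lemma applies and gives functions $\sigma_1,\sigma_2$, supported in $S_1,S_2$, with $C^N$ norms at most $\varepsilon'/4$.

Set $f=\tau\beta+\sigma^\tau+\sigma_1+\sigma_2$ and $g_{N+1}=(1+f)g_N$. The first $N$ eigenfunctions of $g^\tau$ considered above, modified only inside $S_1$ and $S_2$, are eigenfunctions of $g_{N+1}$. A new eigenfunction, with eigenvalue $k^2$, is given by
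\[
 u=\begin{cases}
 w_k&\text{in the central collar }\xi\le-7d/2-\ell,\\
 w_k+q^{-1}B&\text{between }S_2\text{ and }S_1,\\
 q^{-1}u^{\mathrm{out}}&\text{outside the collar }\xi<-3d/2+\ell,
 \end{cases}
\]
together with the glued solution in $S_2$ and $q^{-1}$ times the glued solution in $S_1$. For large $m$, the list enlarged by $k_{N+1}=k$ is admissible by Proposition~\ref{prop:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\varepsilon<1$. Choose $a$ so small that Lemma~\ref{lem:cauchy} applies, $10a<\varepsilon$, and $(1-\varepsilon/4)\bar g\le g_0\le(1+\varepsilon/4)\bar g$. Apply Proposition~\ref{prop:step} repeatedly, with $\varepsilon'=2^{-N-2}\varepsilon$ at order $N$. The resulting functions $f_N$ have disjoint supports in $\{5a<|y|<6a\}$, and their sum converges in every $C^r$. Hence $g_N$ converges smoothly to
\[
 g=\Bigl(1+\sum_Nf_N\Bigr)g_0,
\]
which satisfies (1) and (2).

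Fix $j$. For $N\ge j$, normalize in $L^2$ the eigenfunction of $g_N$ that extends $w_{k_j}$. By elliptic estimates, a subsequence converges smoothly to a normalized real eigenfunction $u_j$ of $g$ with eigenvalue $k_j^2$. On $\{|y|\le5a\}$ it is a multiple of $w_{k_j}$, and the multiple is nonzero by unique continuation. Thus $u_j=0$ and $\partial_yu_j\ne0$ along $\Gamma$. The eigenvalues $k_j^2$ are distinct, so they tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
In Fermi coordinates with arclength parameter $x$, the geodesic curvature of $\Gamma$ is $-\partial_y\bar J(x,0)$. Use a cutoff to replace $\bar J$ by $1-h(x)y$ in a thin collar. Both functions equal one on $\Gamma$, so the change is arbitrarily small in $C^0$. Apply Theorem~\ref{thm:main} to the resulting metric.
\end{proof}

\section{Floquet multiplicities and positive density}\label{sec:floquet}

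\begin{proposition}[Common zeros of separated modes]\label{prop:floquet}
Let $g=(f_1(x)+f_2(y))(dx^2+dy^2)$ on $\T^2$, where $f_1,f_2$ are smooth and positive and $f_2$ has period $2\pi/p$ for an integer $p\ge3$. Every circle $\Gamma=\{y=y_0\}$ is a persistent component, and
\[
 \liminf_{\lambda\to\infty}\frac{N_\Gamma(\lambda)}{N(\lambda)}\ge\frac1p\Bigl\lfloor\frac{p-1}2\Bigr\rfloor .
\]
If $p$ is even, the same bound holds for $\{y=y_0\}\cup\{y=y_0+\pi\}$.
\end{proposition}

\begin{proof}
The translation $y\mapsto y+2\pi/p$ is an isometry. It splits $L^2$ into subspaces $H_\omega$, $\omega^p=1$, on which it acts by $\omega$. By Dirichlet--Neumann bracketing on a fundamental cylinder and Weyl's law, the counting function of the Laplacian on each $H_\omega$ is asymptotic to $N(\lambda)/p$.

Fix $\omega$ with $\Impart\omega>0$ and an eigenvalue $\lambda$. Let $X_0,X_1,\dots$ be a real orthonormal eigenbasis of $-\partial_x^2-\lambda f_1$ on $\T$, with eigenvalues $\nu_0<\nu_1\le\cdots$. If $u=\sum X_i(x)Y_i(y)$ belongs to $E_\lambda\cap H_\omega$, then
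\begin{equation}\label{eq:hill}
 -Y_i''-\lambda f_2Y_i=-\nu_iY_i,\qquad Y_i(y+2\pi/p)=\omega Y_i(y).
\end{equation}
Conversely, every solution of \eqref{eq:hill} gives an element $X_iY_i$ of $E_\lambda\cap H_\omega$. The monodromy matrix is real and $\omega$ is not, so \eqref{eq:hill} has at most one solution up to a scalar. Thus $E_\lambda\cap H_\omega$ has a basis of products $X_iY_i$ with distinct indices $i$.

For such an index, $Y_i$ and $\overline{Y_i}$ have different multipliers, so their Wronskian is nonzero. Hence the second factor of the real eigenfunction
\begin{equation}\label{eq:real}
 X_i(x)\Impart\bigl(\overline{Y_i(y_0)}\,Y_i(y)\bigr)\in H_\omega\oplus H_{\bar\omega}
\end{equation}
has a simple zero at $y_0$. We obtain $\dim(E_\lambda\cap H_\omega)$ independent eigenfunctions vanishing on $\Gamma$. Summing over $\lambda$ and over the $\lfloor(p-1)/2\rfloor$ choices of $\omega$ gives the lower bound. If $p$ is even, translation by $\pi$ multiplies \eqref{eq:real} by $\omega^{p/2}=\pm1$, so these functions vanish at $y_0+\pi$ too.

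The ground state $X_0$ has no zeros, so $\Gamma$ is a regular nodal component of \eqref{eq:real} when $i=0$. Let $\vartheta_r(\lambda)$ be the $r$th eigenvalue of $-\partial_y^2-\lambda f_2$ with multiplier $\omega$. The function $\vartheta_r(\lambda)+\nu_0(\lambda)$ is continuous for $\lambda\ge0$. It lies between $\vartheta_r(0)-C\lambda$ and $\vartheta_r(0)-c\lambda$, with $c,C>0$ independent of $r$. It therefore has a zero $\lambda_r\ge\vartheta_r(0)/C$. At $\lambda_r$, equation \eqref{eq:hill} is solvable with $i=0$. Since $\lambda_r\to\infty$, the circle is a persistent component.
\end{proof}

The metric of \cite[Theorem 1.1]{WX26} has this form with $p=6$. Thus at least one third of its eigenfunctions vanish on any given horizontal circle.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $F$ be the conformal factor in \eqref{eq:torus}. A Killing field is conformal for the flat metric, so it has constant coefficients. It must also annihilate $F$, so it is zero. On both circles the geodesic curvature has absolute value $\varepsilon p|\sin py_0|/(2F^{3/2})>0$. Persistence and \eqref{eq:lower} follow from Proposition~\ref{prop:floquet}.

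For the converse, choose a component $D$ of $M\setminus\Gamma$ whose area is at most half that of $M$. Restriction maps $\{u\in E_\mu:u|_\Gamma=0\}$ into the Dirichlet eigenspace of $D$ with eigenvalue $\mu$, and is injective by unique continuation. Hence $N_\Gamma$ is at most the Dirichlet counting function of $D$. Weyl's law gives the bound $1/2$.
\end{proof}

\section{Persistent parallels on analytic spheres}\label{sec:sphere}

For zonal eigenfunctions, vanishing on a parallel is a single scalar condition. The induction can then be carried out in a fixed space of analytic functions. It uses the independence of squared eigenfunctions, a classical tool of inverse spectral theory \cite{PT87}.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $t\in[-1,1]$ be the height function, so that $\Gamma=\{t=t_0\}$ with $0<|t_0|<1$. Consider the metrics $\rho(t)g_{S^2}$, where $\rho$ is close to $1$ in the Banach space of real power series with norm $\sum2^n|\rho_n|$. They are analytic and $C^\infty$-close to the round metric, and $\Gamma$ has nonzero geodesic curvature for each of them. The zonal equation is
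\begin{equation}\label{eq:zonal}
 -\bigl((1-t^2)\varphi'\bigr)'=\lambda\rho\varphi .
\end{equation}
Let $\varphi(t,\lambda)$ be its solution with $\varphi(t_0)=0$ and $\varphi'(t_0)=1$. Put $D_+=(t_0,1)$ and $D_-=(-1,t_0)$, and let $\mu_n^\pm(\rho)$ be the zonal Dirichlet eigenvalues of the corresponding caps. They are simple and depend smoothly on $\rho$. The first variation formula and the Sturm--Liouville asymptotics give
\[
 d\log\mu_n^\pm(\dot\rho)=-\frac{\int_{D_\pm}\dot\rho\,\varphi(t,\mu_n^\pm)^2dt}{\int_{D_\pm}\rho\,\varphi(t,\mu_n^\pm)^2dt},
 \qquad\mu_n^\pm\sim\Bigl(\frac{\pi n}{L_\pm}\Bigr)^2,
 \qquad L_\pm=\int_{D_\pm}\sqrt{\frac\rho{1-t^2}}\,dt .
\]
If $\mu_n^+=\mu_m^-=\lambda$, then $\varphi(\cdot,\lambda)$ is an eigenfunction on the whole sphere, with $\Gamma$ as a regular nodal component.

Suppose that $\rho$ has $N\ge0$ such coincidences $\mu_{n_j}^+=\mu_{m_j}^-=\lambda_j$, with $n_1<\dots<n_N$. Put
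\[
 \Phi_0=\log(L_+/L_-),\qquad\Phi_j=\log(\mu_{n_j}^+/\mu_{m_j}^-)\quad(1\le j\le N).
\]
We claim that $d\Phi_0,\dots,d\Phi_N$ are linearly independent at $\rho$. Each is given by integration against an $L^1$ function, and polynomials are dense in $C[-1,1]$. A nontrivial relation would therefore give
\[
 c_0\bigl(\rho(t)(1-t^2)\bigr)^{-1/2}+\sum_{j=1}^Nc_j\varphi(t,\lambda_j)^2=0\quad\text{on }D_+,
\]
with coefficients not all zero. Letting $t\to t_0$ gives $c_0=0$.

By the recursion from \eqref{eq:zonal}, the coefficient of $(t-t_0)^i$ in $\varphi$ is a polynomial in $\lambda$ of degree at most $(i-1)/2$. For odd $i$, its term of that degree is the same as for the equation with coefficients frozen at $t_0$. The frozen solution is $\sin(b\sqrt\lambda(t-t_0))/(b\sqrt\lambda)$, where $b^2=\rho(t_0)/(1-t_0^2)$. Thus the coefficient of $(t-t_0)^{2r+2}$ in $\varphi^2$ has degree exactly $r$ in $\lambda$. It follows that $\sum_jc_j\lambda_j^r=0$ for all $r\ge0$. The $\lambda_j$ are distinct, so all $c_j$ vanish. This proves the claim.

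By the implicit function theorem, there is an arbitrarily short path starting at $\rho$ along which $\Phi_1=\dots=\Phi_N=0$, and at whose endpoints $L_+/L_-$ takes different values. Choose a rational number $n/m$ strictly between these values. As $r\to\infty$,
\[
 \frac{\mu_{rn}^+}{\mu_{rm}^-}\longrightarrow\Bigl(\frac{nL_-}{mL_+}\Bigr)^2 .
\]
For large $r$ this ratio exceeds one at one endpoint and is less than one at the other. At some point of the path we obtain a new coincidence, with $n_{N+1}=rn$ larger than the earlier indices, while the previous coincidences are retained.

Start from $\rho=1$ and use paths whose lengths have an arbitrarily small sum. The resulting sequence converges in the Banach space. Every coincidence persists in the limit by continuity of the eigenvalues. Since $n_j\to\infty$, the parallel is a persistent component for the limiting analytic metric.
\end{proof}

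\end{document}
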